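\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\curl}{\operatorname{curl}}
\begin{document}

\title{Finite-size fluctuations with and without detailed balance:\\
The exactly solvable $n\times n$ games of the evolutionary Moran process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary distribution of the frequency dependent Moran process is known exactly for every $2\times2$ game. With more strategies, detailed balance is generally lost. We determine, for any number of strategies, all games with positive payoffs that still have a closed form of the same kind, in which selection contributes a factor that is independent of the mutation rate and has rational ratios between neighboring states. In these games, groups of strategies compete through their total abundances, and zero-sum games are played inside the groups. We give their distribution for arbitrary population size, selection intensity and mutation rate, with mutation preceding selection. The class contains all $2\times2$ games as well as cyclic games with nonvanishing probability currents. We also obtain all games that obey detailed balance.
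\end{abstract}
\maketitle

The replicator dynamics \cite{HS} describes evolutionary games in infinite populations. A finite population never comes to rest, and its long-run behavior is a probability distribution. The reference model for this situation is the Moran process \cite{Moran} with frequency dependent fitness \cite{Nowak}. Claussen and Traulsen \cite{CT} expressed its stationary distribution for all $2\times2$ games through Gamma functions and showed that it can be far from Gaussian. Their calculation uses detailed balance, which is automatic when the states form a line.

With three or more strategies, probability can circulate. This case has been treated by Fokker-Planck equations \cite{TCH}, for weak selection \cite{Antal}, for rare mutations \cite{FI}, and numerically \cite{HF}. The closed forms with selection at finite population size that we know of rely on detailed balance. They cover constant fitness \cite{LW,BA}, exchangeable alleles whose fitness depends on their own frequency \cite{MW}, and potential games in which payoffs enter exponentially \cite{SandholmBook}. Braha and de Aguiar \cite{BA} recently showed that even constant selection can destroy reversibility, depending on where it acts in the update. Irreversible product measures are known for inclusion processes and autocatalytic networks \cite{GRV,HM}, where the rate of an event depends only on the two types involved. For zero-sum interactions, explicit invariant densities are known in continuum models \cite{Kerner,HI}.

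\paragraph*{\sl How far} the exact solution of Ref.~\cite{CT} reaches is the question settled here. We first solve a class of $n\times n$ games, which we call nested, and which includes games without detailed balance. We then prove that no other game has a solution of this form.

\paragraph*{Moran dynamics in $n\times n$ games.---}
The state is $x=(x_1,\dots,x_n)$, where $x_i$ agents play strategy $i$ and $|x|=\sum_ix_i=N$. We write $e_i$ for the unit vectors. For the payoff matrix $A=(a_{ij})$, and without self-interactions, strategy $i$ earns
\begin{equation}
f_i(x)=\sum_j a_{ij}x_j-a_{ii}
\end{equation}
and has fitness $1-w+wf_i/(N-1)$. As in Ref.~\cite{CT}, the background fitness is absorbed by $a_{ij}\to1-w+wa_{ij}$, after which the fitness is proportional to $f_i$. From now on $A$ is the rescaled matrix. We assume $a_{ij}>0$, $N\ge2$, and $f_i>0$ in all states. The last condition holds for $N>\max a_{ii}/a_{ij}$.

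Mutation precedes selection. A fraction $u\in(0,1)$ of the potential offspring receives a strategy drawn from a fixed distribution $p$, with all $p_i>0$. One offspring is then selected in proportion to its fitness and replaces a random agent. Thus
\begin{equation}
T_{x\to x+e_i-e_j}=\frac{(x_i+\alpha_i)f_i(x)}{\Phi(x)}\,\frac{x_j}{N},
\label{T}
\end{equation}
where $\alpha_i=\theta p_i$, $\theta=Nu/(1-u)$, and $\Phi=\sum_k(x_k+\alpha_k)f_k$. The terms with $i=j$ add up to the probability of no change. The $\alpha_i$ act much like the committed agents of Ref.~\cite{Sandholm}. For $n=2$ and $u\to0$ we recover the transition probabilities of Ref.~\cite{CT}.

\paragraph*{Separating selection from mutation.}
The chain is irreducible, so it has a unique stationary distribution $P>0$. We write
\begin{equation}
P(x)\propto\Phi(x)M(x)g(x),\quad
M(x)=\prod_i\frac{(\alpha_i)_{x_i}}{x_i!},
\label{ansatz}
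\end{equation}
with rising factorials $(\alpha)_k$. This defines the selection factor $g$ up to a constant. By Eq.~(\ref{T}), the flow into $x$ from $x'=x-e_i+e_j$ is $M(x)\,x_i(x_j+\alpha_j)\,g(x')f_i(x')/N$, also for $i=j$. For $|y|=N+1$ define
\begin{equation}
G(y)=\frac1{|y|}\sum_iy_i\,g(y-e_i)f_i(y-e_i).
\label{G}
\end{equation}
Then $\sum_ix_ig(x')f_i(x')=(N+1)G(x+e_j)-g(x)f_j(x)$, and stationarity is equivalent to
\begin{equation}
\sum_j(x_j+\alpha_j)\big[G(x+e_j)-g(x)f_j(x)\big]=0.
\label{master}
\end{equation}
For $|v|=N-1$, the net current from $v+e_j$ to $v+e_i$ is a positive multiple of
\begin{equation}
g(v+e_j)f_i(v+e_j)-g(v+e_i)f_j(v+e_i).
\label{current}
\end{equation}

For neutral evolution, $g$ and $\Phi$ are constant. Then $P\propto M$ is the familiar Dirichlet-multinomial distribution \cite{BA0}, with
\begin{equation}
\operatorname{Var}x_i=Np_i(1-p_i)\frac{N+\theta}{1+\theta}.
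\label{var}
\end{equation}

\paragraph*{Cyclic dominance.}
Let $Z=(z_{ij})$ be antisymmetric with $Zp=0$. It describes a zero-sum game with equilibrium $p$.

\smallskip\noindent
{\bf Lemma.} {\it Suppose that $g$ solves Eq.~(\ref{master}) for $A$, and that $g(y-e_i)=g(y-e_j)$ whenever $z_{ij}\neq0$ and $y_i,y_j\ge1$. Then $g$ also solves it for $A+Z$, with the same $G$ and $\Phi$.}
\smallskip

Indeed, $f$ changes by $Zx$. Hence $G$ changes by $|y|^{-1}\sum_{i,j}y_iy_jz_{ij}\,g(y-e_i)$, which vanishes by antisymmetry. The change of $\Phi$ is $(x+\theta p)\cdot Zx=0$. This proves the lemma.

Applied to the neutral game, the lemma shows that $P\propto M$ holds exactly for $a_{ij}={\rm const}+z_{ij}$, at every selection intensity. This is a finite-population counterpart of the invariant densities in Refs.~\cite{Kerner,HI}. An example is zero-sum rock-paper-scissors with $p_i=1/3$. Its variance is given by Eq.~(\ref{var}), and its distribution is exactly uniform at $u=3/(N+3)$. For fixed $\theta$ and $N\to\infty$, $x/N$ follows a Dirichlet distribution, so the fluctuations are macroscopic and non-Gaussian.

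\paragraph*{Competition between groups.}
Next, divide the strategies into groups $C$ with abundances $x_C=\sum_{i\in C}x_i$. Let $i\in C$ earn $r_i\gamma_C$ against members of its group and $r_i\beta_C$ against all others, with positive $r_i,\beta_C,\gamma_C$. If there is only one group, we set $\beta_C=\gamma_C$. Then $f_i=r_i\varphi_C(x_C)$, where
\begin{equation}
\varphi_C(m)=\gamma_C(m-1)+\beta_C(N-m).
\end{equation}
Consider
\begin{equation}
g(x)=\prod_ir_i^{x_i}\prod_C\prod_{m=0}^{x_C-1}\varphi_C(m),
\label{g}
\end{equation}
and use the same expression, with $N$ unchanged, for $|x|=N+1$. Then $g(x)f_i(x)=g(x+e_i)$. Hence $G=g$, every bracket in Eq.~(\ref{master}) vanishes, and so does the current (\ref{current}). For groups of size one, this is a reversible migration process in the sense of Kelly \cite{Kelly}, as in Ref.~\cite{MW}.

\paragraph*{Stationary distribution for nested games.}
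We call the pair $(A,p)$ {\it nested} if, for $i\in C$,
\begin{equation}
a_{ij}=\begin{cases}r_i\gamma_C+z_{ij},&j\in C,\\ r_i\beta_C,&j\notin C.\end{cases}
\label{nested}
\end{equation}
Here $Z$ is antisymmetric, $Zp=0$, and $z_{ij}=0$ unless $i$ and $j$ belong to the same group and $r_i=r_j$.

\smallskip\noindent
{\bf Theorem 1.} {\it For every nested game and all $N$ and $u$,}
\begin{equation}
P(x)\propto\Phi(x)\prod_i\frac{(\alpha_i)_{x_i}r_i^{x_i}}{x_i!}
\prod_C\prod_{m=0}^{x_C-1}\varphi_C(m).
\label{main}
\end{equation}
{\it Detailed balance holds if and only if $Z=0$.}
\smallskip

The function (\ref{g}) solves Eq.~(\ref{master}) for $A-Z$ and meets the condition of the lemma, which gives Eq.~(\ref{main}). For $Z=0$ we have seen that the currents vanish. If $z_{ij}\ne0$, then at $v=(N-1)e_j$ the expression (\ref{current}) equals $(N+1)z_{ij}\,g(Ne_j)\neq0$. This completes the proof.

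For $\gamma_C\neq\beta_C$, the product over $m$ is the Gamma function quotient $(\gamma_C-\beta_C)^{x_C}(\nu_C)_{x_C}$, with $\nu_C=(\beta_CN-\gamma_C)/(\gamma_C-\beta_C)$. Every $2\times2$ game is nested, with two groups of size one. For $u\to0$ we have $M\propto1/\prod_ix_i$ in the interior, and Eq.~(\ref{main}) reduces to the general result of Ref.~\cite{CT}.

\paragraph*{Decay of the distribution.}
Let $N\to\infty$ at fixed $\theta$. Both $\ln M$ and $\ln\Phi$ are $O(\ln N)$, and the logarithm of Eq.~(\ref{g}) is a Riemann sum. Uniformly in $x$, and up to a normalization constant, $\ln P=N\psi(x/N)+O(\ln N)$ with
\begin{equation}
\psi(\xi)=\sum_i\xi_i\ln r_i+\sum_C\int_0^{\xi_C}\!\ln[\gamma_Cs+\beta_C(1-s)]\,ds .
\end{equation}
Near a pure state $Ne_k$, with the other $x_i$ fixed, Eq.~(\ref{main}) gives
\begin{equation}
\frac{P(x)}{P(Ne_k)}\to\prod_{i\ne k}\frac{(\alpha_i)_{x_i}}{x_i!}
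\Big(\frac{a_{ik}-z_{ik}}{a_{kk}}\Big)^{x_i},
\end{equation}
an exponential with a power-law prefactor in each direction. Finally, consider a set of strategies with a common group and a common $r_i$. Since $g$ and $\Phi$ depend only on its total abundance, its composition at given total is Dirichlet-multinomial for every $N$.

\paragraph*{Solvability for an arbitrary payoff matrix.}
The $2\times2$ solution has two properties that make it a closed form. We call $(A,p)$ {\it solvable} if both hold for infinitely many $N$:

(a) Up to normalization, $g$ is the same for two different mutation rates.

(b) The ratios $g(x+e_i-e_j)/g(x)$ agree with fixed rational functions of $x_1,\dots,x_n$ wherever these are defined. They may thus depend rationally on $N=|x|$.

Property (a) is the factorization into mutation and selection known from Wright's formula \cite{Wright}. Property (b) says that $g$ is a hypergeometric term \cite{AP}. It covers products of powers, rational functions, and Gamma functions whose arguments are linear in $x$ with integer coefficients. Detailed balance is not assumed.

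\smallskip\noindent
{\bf Theorem 2.} {\it For any number of strategies, $(A,p)$ is solvable if and only if it is nested. Detailed balance holds for infinitely many $N$ if and only if $A$ has the form (\ref{nested}) with $Z=0$.}
\smallskip

Nested games are solvable by Eq.~(\ref{g}). The second statement follows from the first: if the expression (\ref{current}) vanishes, then (a) and (b) hold, so the game is nested, and $Z=0$ by Theorem~1. It remains to show that a solvable game is nested.

Put $\zeta_j(x)=G(x+e_j)/g(x)>0$. By (b) and Eq.~(\ref{G}), this is a rational function. Equation (\ref{master}) is linear in $\theta$, so (a) splits it into two equations,
\begin{equation}
\sum_ic_i(f_i-\zeta_i)=0\quad\text{for }c=x\text{ and }c=p.
\label{E}
\end{equation}
The definitions of $G$ and $\zeta$ further imply
\begin{align}
&\sum_ix_i\frac{f_i(x-e_i)}{\zeta_i(x-e_i)}=|x|,\label{V}\\
&\prod_{\rm cyc}\zeta_i(x+e_j)=\prod_{\rm cyc}\zeta_i(x+e_k),\label{K}
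\end{align}
where ``cyc'' runs over the cyclic permutations of a triple $(i,j,k)$. A polynomial that vanishes on the lattice simplices of infinitely many sizes is zero. After clearing denominators, Eqs.~(\ref{E})--(\ref{K}) are therefore identities of rational functions on $\mathbb C^n$. We expand them in homogeneous parts of decreasing degree.

In the states of the process, positivity together with Eqs.~(\ref{E}) and (\ref{V}) gives $(x_i+1)f_i/(N+1)\le\zeta_i\le p\cdot f/p_i$. So the leading part $\lambda_i$ of $\zeta_i$ has degree one and is positive at generic points with positive coordinates. With $(\curl\phi)_{ijk}=\sum_{\rm cyc}(\partial_j-\partial_k)\phi_i$, the leading order reads
\begin{align}
&x\cdot\lambda=x\cdot Ax,\qquad p\cdot\lambda=p\cdot Ax,\label{E0}\\
&\sum_ix_i(Ax)_i/\lambda_i=|x|,\label{V0}\\
&\curl\ln\lambda=0.\label{K0}
\end{align}

\paragraph*{Absence of poles.}
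The key step is that $\lambda$ must be linear. Suppose that some $\lambda_i$ has a pole along $q=0$, where $q$ is an irreducible polynomial. Write $\lambda_i=q^{m_i}b_i$, with $b_i$ finite and nonzero at generic points of $q=0$. Let $m=\min_im_i<0$ and $I=\{i:m_i=m\}$.

We first show that $(\partial_i-\partial_k)q=0$ for $i,k\in I$, by an argument of a type familiar from the theory of hypergeometric terms. For $q\propto|x|$ this is clear. Otherwise Eq.~(\ref{V0}) requires $m_l\ge0$ for some $l$. The polar part of Eq.~(\ref{K0}) for the triple $(i,k,l)$ is $(m_l-m)(\partial_i-\partial_k)q/q$. So $q$ divides $(\partial_i-\partial_k)q$, which has lower degree and hence vanishes.

Consequently, every vector field $X=\sum_{i\in I}X_i\partial_i$ with $\sum_iX_i=0$ annihilates $q$ and acts on the rational functions on $q=0$. We now work on this hypersurface, with all sums running over $I$. For two such fields, Eq.~(\ref{K0}) says by bilinearity that
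\begin{equation}
\sum_iY_i\,X(\ln b_i)=\sum_iX_i\,Y(\ln b_i).
\label{sym}
\end{equation}
Let $\sigma_k=\sum_ip_ib_i^k$. The right-hand sides of Eq.~(\ref{E0}) have no poles, so $\sum_ix_ib_i=0$ and $\sigma_1=0$. If $\sigma_k=0$, then $X_i=p_ib_i^k$ and $Y_i=x_ib_i$ are admissible fields, and Eq.~(\ref{sym}) yields
\begin{align}
0=X\Big(\sum_ix_ib_i\Big)&=\sigma_{k+1}+\sum_iY_i\,X(\ln b_i)\nonumber\\
&=\sigma_{k+1}+\frac1kY(\sigma_k)=\sigma_{k+1}.
\end{align}
Thus $\sigma_k=0$ for all $k\ge1$. Collect the terms with equal $b_i$. The distinct values are nonzero, so by the Vandermonde determinant each carries total weight zero. This contradicts $p_i>0$.

Being free of poles and homogeneous of degree one, $\lambda=\Lambda x$ is linear, and positivity gives $\Lambda_{ij}\ge0$.

\paragraph*{Emergence of the groups.}
Set $Z=A-\Lambda$. By Eq.~(\ref{E0}), $Z$ is antisymmetric and $Zp=0$. In particular, $\Lambda_{ii}=a_{ii}>0$. Collect strategies with proportional rows of $\Lambda$ into groups, so that $\lambda_i=r_iL_C(x)$ for $i\in C$. Here $r_i>0$, and the linear forms $L_C=\sum_kL_{Ck}x_k$ are pairwise nonproportional. Equation (\ref{V0}) becomes
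\begin{equation}
\sum_C\frac{Q_C}{L_C}=0,\qquad Q_C=\sum_{i\in C}\frac{x_i(Zx)_i}{r_i}.
\end{equation}
Each pole must cancel separately, so $Q_C=L_C\sum_kd_{Ck}x_k$ with constants $d_{Ck}$. As $Q_C$ contains no squares, $L_{Ck}d_{Ck}=0$ for all $k$. In particular, $d_{Ci}=0$ for $i\in C$.

For $i\in C$ and $k\notin C$, the coefficient of $x_ix_k$ gives $z_{ik}=a_{ii}d_{Ck}$. If $L_{Ck}>0$, this is zero. If $L_{Ck}=0$, then $z_{ik}=a_{ik}>0$. So $z_{ik}\ge0$ between different groups, and antisymmetry forces $z_{ik}=0$. Hence $Q_C=0$, which means that $z_{ik}\ne0$ within a group requires $r_i=r_k$.

Suppose that there are at least two groups. The functions $1/L_C$ are linearly independent, so their coefficients in Eq.~(\ref{K0}) vanish separately. A triple with $i\in C$ and $j,k\notin C$ gives $L_{Cj}=L_{Ck}$. A triple with $i,j\in C$ and $k\notin C$ gives $L_{Ci}=L_{Cj}$. Thus $L_{Ck}$ takes one value on $C$ and one value outside. This is Eq.~(\ref{nested}).

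\paragraph*{The case of a single group.}
It remains to treat $a_{ij}=r_i\ell_j+z_{ij}$, with $\ell_j>0$ and with $z_{ij}=0$ for $r_i\neq r_j$. We show that $z_{ij}=0$ for $\ell_i\ne\ell_j$, and that the $\ell_j$ take at most two values. Their level sets are then the groups of a nested game. We may assume that the $\ell_j$ are not all equal.

These conditions appear only beyond leading order. Let $\ell=\sum_j\ell_jx_j$ and write
\begin{equation}
\zeta_i=r_i(\ell-\ell_i)(1-\delta_i),\quad\delta=\delta^{(1)}+\delta^{(2)}+\cdots,
\end{equation}
where $\delta^{(m)}$ is homogeneous of degree $-m$. Equations (\ref{E}) and (\ref{V}) turn into
\begin{align}
&\sum_ic_ir_i(\ell-\ell_i)\delta_i=0,\qquad c=x,\,p,\label{E1}\\
&\sum_ix_i\frac{\delta_i(x-e_i)+(Zx)_i/[r_i(\ell-2\ell_i)]}{1-\delta_i(x-e_i)}=0.\label{V1}
\end{align}
In Eq.~(\ref{K}), the factors $\ell-\ell_i$ contribute the ratio $1+2\Delta/\ell^3+\cdots$, where $\Delta=\prod_{\rm cyc}(\ell_j-\ell_i)=\sum_{\rm cyc}\ell_i^2(\ell_j-\ell_k)$. Therefore
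\begin{equation}
\curl\delta^{(1)}=0,\qquad\curl\delta^{(2)}=2\Delta/\ell^3+\mathcal R,
\label{K1}
\end{equation}
where $\mathcal R$ is a polynomial in $\delta^{(1)}$ and its derivatives.

We study poles along the hyperplane $H$ given by $\ell=0$. Let $\omega_k=\sum_ip_ir_i\ell_i^k/\sum_ip_ir_i$, so that $\omega_1>0$ and $\omega_2>\omega_1^2$. We use the following rule:

\smallskip\noindent
{\it A vector $\phi$ cannot have a pole of order $m\ge1$ on $H$ if $\curl\phi$ has a pole of order at most $m$ and both sums $\sum_ic_ir_i\phi_i$ have poles of order less than $m$.}
\smallskip

To see this, let $h_i$ be the value of $\ell^m\phi_i$ on $H$. The coefficient of $\ell^{-m-1}$ in the curl is $-m\sum_{\rm cyc}h_i(\ell_j-\ell_k)$. It vanishes for all triples only if $h_i=s+t\ell_i$, with functions $s,t$ on $H$. The sum with $c=p$ gives $s=-t\omega_1$. If $t\ne0$, the sum with $c=x$ gives $\sum_ix_ir_i(\ell_i-\omega_1)=0$ on $H$. Then $r_i(\ell_i-\omega_1)$ is proportional to $\ell_i$, which is impossible because it takes both signs. Hence $h=0$, proving the rule.

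By Eq.~(\ref{E1}), $\sum_ic_ir_i\delta^{(1)}_i=0$. The rule shows that $\delta^{(1)}$, and with it $\mathcal R$, has no pole on $H$. The part of degree zero in Eq.~(\ref{V1}) is
\begin{equation}
\sum_ix_i\delta_i^{(1)}+\sum_i\frac{x_i(Zx)_i}{r_i\ell}\Big(\frac{2\ell_i}{\ell}+\delta_i^{(1)}\Big)=0.
\end{equation}
Its double pole must vanish, so $\ell$ divides $\sum_{i<j}z_{ij}(\ell_i-\ell_j)x_ix_j/r_i$. This form has no squares, while all $\ell_j>0$. It is therefore zero, which proves that $z_{ij}=0$ for $\ell_i\neq\ell_j$.

We can now remove $Z$. In the game $A-Z$, strategies with equal $(r_i,\ell_i)$ are identical. Merge them and add their $\alpha_i$. The solution of Eq.~(\ref{master}) for the merged game, read as a function of $x$, solves it for $A-Z$. By the lemma it also solves it for $A$, and by uniqueness it is our $g$. Since $G$ is unchanged as well, Eq.~(\ref{V1}) holds with $Z=0$.

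Assume that the $\ell_j$ take at least three values. Then $\mu_0,\mu_1,\mu_2$ are independent linear forms, where $\mu_k=\sum_ix_i\ell_i^k$ and $\mu_1=\ell$. By Eq.~(\ref{E1}), the sums $\sum_ic_ir_i\delta_i^{(2)}$ have at most simple poles. The rule thus excludes poles of $\delta^{(2)}$ of order three or more. Comparing the terms $\ell^{-3}$ in Eq.~(\ref{K1}), we find
\begin{equation}
\delta_i^{(2)}=-h_i/\ell^2+O(1/\ell),\quad h_i=\ell_i^2+t\ell_i+s,
\label{d2}
\end{equation}
with functions $s,t$ on $H$. Equation (\ref{E1}) and the part of degree $-1$ in Eq.~(\ref{V1}) give, on $H$,
\begin{equation}
\sum_ix_ih_i=\sum_ip_ir_ih_i=\sum_ix_ir_ih_i=0.
\end{equation}
The first two conditions fix
\begin{equation}
s=-\mu_2/\mu_0,\qquad t=-(\omega_2+s)/\omega_1.
\label{st}
\end{equation}
The third then reads
\begin{equation}
\mu_0\sum_ix_ir_i\ell_i\Big(\ell_i-\frac{\omega_2}{\omega_1}\Big)
=\mu_2\sum_ix_ir_i\Big(1-\frac{\ell_i}{\omega_1}\Big).
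\end{equation}
Since $\mu_0$ and $\mu_2$ are independent on $H$, the two sums equal $\kappa\mu_2$ and $\kappa\mu_0$ there, with a constant $\kappa$. Hence there are constants $\kappa_1,\kappa_2$ with
\begin{equation}
\begin{split}
(r_i-\kappa)(1-\ell_i/\omega_1)&=\kappa_1\ell_i,\\
(r_i-\kappa)(\ell_i-\omega_2/\omega_1)&=\kappa_2.
\end{split}
\end{equation}
Eliminating $r_i-\kappa$ gives $\kappa_1\ell_i(\ell_i-\omega_2/\omega_1)=\kappa_2(1-\ell_i/\omega_1)$. This has three distinct roots $\ell_i$, so $\kappa_1=\kappa_2=0$. Because $\omega_2\ne\omega_1^2$, all $r_i$ equal $\kappa$.

Finally, divide Eq.~(\ref{E1}) for $c=x$ by $\kappa\ell$ and subtract it from Eq.~(\ref{V1}). In degree $-2$, the term $\delta^{(3)}$ cancels and leaves
\begin{equation}
\sum_ix_i\Big(\frac{\ell_i}{\ell}\delta_i^{(2)}-\partial_i\delta_i^{(2)}\Big)=O(\ell^{-2}).
\end{equation}
By Eq.~(\ref{d2}), the left-hand side has the polar term $-3\sum_ix_i\ell_ih_i/\ell^3$. So $\mu_3+t\mu_2=0$ on $H$. With Eq.~(\ref{st}), this becomes $\mu_2^2=\mu_0(\omega_2\mu_2-\omega_1\mu_3)$, contradicting the independence of $\mu_0$ and $\mu_2$ on $H$. The $\ell_j$ therefore take at most two values, and Theorem~2 is proved.

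\paragraph*{Three strategies.}
A nonzero $Z$ with $Zp=0$ involves at least three strategies. Up to relabeling, the solvable $3\times3$ games are thus the two reversible families
\begin{equation}
\begin{pmatrix}\gamma_1&\beta_1&\beta_1\\ \beta_2&\gamma_2&\beta_2\\ \beta_3&\beta_3&\gamma_3\end{pmatrix},\quad
\begin{pmatrix}\gamma_1&\gamma_1&\beta_1\\ r\gamma_1&r\gamma_1&r\beta_1\\ \beta_3&\beta_3&\gamma_3\end{pmatrix},
\end{equation}
and the cyclic family $a_{ij}=\gamma+\eta\sum_k\epsilon_{ijk}p_k$, where $\epsilon_{ijk}$ is the Levi-Civita symbol. Rock-paper-scissors in which a win and a loss differ in size is not solvable. Neither is a symmetric matrix with three different off-diagonal entries, although it defines a potential game.

{\it In summary,} the Gamma function solution of the Moran process extends from $2\times2$ games to the nested $n\times n$ games, and to no others. Its existence does not depend on detailed balance: inside the groups, zero-sum selection of any intensity drives currents and leaves the non-Gaussian neutral distribution intact. The classification refers to the process (\ref{T}) and to closed forms with properties (a) and (b). It leaves open other mutation schemes, and representations of other kinds, such as sums or integrals.

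\end{document}
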